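\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uw}{\underline{w}}
\newcommand{\eps}{\varepsilon}

\title{A sharp criterion for the effect of the diffusion on the direction of propagation in bistable competition-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how diffusion decides which species invades in a two-species competition system with general reaction terms $F_1,F_2$. For the Lotka-Volterra model, the faster diffuser is known to prevail. We show that the answer is governed by the ratio $\Theta=\partial_vF_1/\partial_uF_2$. If $\Theta$ increases with $u$ and decreases with $v$, faster diffusion can reverse a front only in favour of the species that diffuses faster. If $\Theta$ has the opposite monotonicity, the opposite rule holds. Under a natural assumption on the nullclines, two explicit integrals and one critical ratio then determine the sign of the speed for all parameters. For symmetric $\theta$-logistic competition, the faster diffuser invades when $\theta<2$ and the slower one invades when $\theta>2$. We also prove that the monotonicity of $\Theta$ is necessary for the rule to hold for all intraspecific growth laws. Without it, every finite pattern of reversals occurs, even in symmetric systems with the Lotka-Volterra nullclines.
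\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35C07, 35K57, 92D25, 92D40.\par
\noindent\textbf{Key-words:} competition-diffusion model; travelling wave; sign of the speed; monotonicity.

\section{Introduction}
We consider the competition-diffusion system
\begin{equation}\label{model}
\left\{\begin{array}{ll}
u_t=u_{xx}+F_1(u,v), & \text{in }(0,\infty)\times\R,\\
v_t=dv_{xx}+rF_2(u,v), & \text{in }(0,\infty)\times\R,
\end{array}\right.
\end{equation}
where $d,r>0$, and we set $\delta:=d/r$. The densities are scaled so that the two competing states are $(1,0)$ and $(0,1)$. With $S:=[0,1]^2$ and $S^\circ:=(0,1)^2$, our standing assumption is that the species compete:
\begin{equation}\label{H}
F_1,F_2\in C(S)\cap C^1(S^\circ),\qquad A:=-\partial_vF_1>0,\quad B:=-\partial_uF_2>0\quad\text{in }S^\circ.
\end{equation}
A \emph{monotone front} with speed $c$ is a solution $(u,v)=(U,V)(\xi)$, $\xi=x-ct$, such that
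\begin{equation}\label{tw}
U''+cU'+F_1(U,V)=0,\qquad dV''+cV'+rF_2(U,V)=0,\qquad U'<0<V'\quad\text{in }\R,
\end{equation}
and
\begin{equation}\label{limits}
(U,V)(-\infty)=(1,0),\qquad (U,V)(+\infty)=(0,1).
\end{equation}
The species $u$ is the invader if $c>0$, and $v$ is the invader if $c<0$. Existence of such fronts is classical for bistable systems \cite{gardner,kanon,vvv}. The question addressed here is how the diffusion selects the invader.

Most of the literature concerns the Lotka-Volterra model
\begin{equation}\label{LV}
F_1=u(1-u-k_1v),\qquad F_2=v(1-v-k_2u),\qquad k_1,k_2>1.
\end{equation}
Alzahrani, Davidson and Dodds \cite{add10,add12} determined the direction of propagation for extreme diffusion ratios. They conjectured three zones of response: two in which the invader does not depend on the diffusion, and a central one in which the diffusion can reverse the invasion. They also expected a monotone response for a large class of competition models. Girardin and Nadin \cite{gn} showed that, under very strong symmetric competition, the faster diffuser invades, and named this principle ``Unity is not strength''. After many partial results (see \cite{ccw,cw,guolin,no} and the survey \cite{girardin}), the sign of $c$ for \eqref{LV} was recently determined by Kenne \cite{kenne1} in the symmetric case, and by Ma, Xiao and Zhou \cite{mxz} and Kenne \cite{kenne2} in general. The paper \cite{kenne2} also proves that $\partial_dc<0$ when $c\le0$ and $c(1-1/d)\le0$.

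These theorems leave open which property of the competition is responsible for the principle. It cannot be universal. If $(F_1,F_2)$ is a symmetric gradient, the front is standing for every $d$. Risler \cite{risler} computed the first variation of the speed at $d=1$ for symmetric systems, and gave a toy model in which it takes either sign. Slow diffusion is also favoured in the game model of Hutson and Vickers \cite{hv}. Outside \eqref{LV}, the available information concerns special structures or limiting regimes \cite{add10,gh,risler}. To our knowledge, no criterion covering general kinetics and all diffusion ratios was known.

We give such a criterion. It involves only the ratio of the two cross effects,
\[
\Theta:=\frac AB=\frac{\partial_vF_1}{\partial_uF_2}.
\]
We say that the system has \emph{weakly positive twist} if $\Theta$ is nondecreasing in $u$ and nonincreasing in $v$. It has \emph{positive twist} if, in addition, $\Theta$ is not constant on any nonempty open set. It has \emph{negative twist} if $1/\Theta$ has these last three properties. Positive twist means that a species is relatively more vulnerable where it is abundant, so that it pays to send individuals into the territory of the competitor. For \eqref{LV}, $\Theta=k_1u/(k_2v)$ and the twist is positive. Our main result is the following.

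\begin{theorem}\label{main}
Assume \eqref{H}. Let $c$ and $\tilde c$ be the speeds of two monotone fronts, with parameters $(d,r)$ and $(\tilde d,\tilde r)$ such that $d/r<\tilde d/\tilde r$.
\begin{itemize}
\item[$(i)$] If the twist is positive, then $c\le0$ implies $\tilde c<0$.
\item[$(ii)$] If the twist is negative, then $c\ge0$ implies $\tilde c>0$.
\item[$(iii)$] If the twist is weakly positive, then $c<0$ implies $\tilde c<0$.
\end{itemize}
\end{theorem}

Nothing is assumed about the stability of the end states, the other equilibria or the decay of the fronts. In the symmetric case the invader is completely determined.

\begin{corollary}\label{sym}
Assume \eqref{H} and $F_2(u,v)=F_1(v,u)$. Then every monotone front satisfies
\[
\sign c=\begin{cases}\sign(r-d),&\text{if the twist is positive},\\ 0,&\text{if $\Theta$ is constant},\\ \sign(d-r),&\text{if the twist is negative}.\end{cases}
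\]
\end{corollary}

Adding a function of $u$ to $F_1$ and a function of $v$ to $F_2$ does not change $\Theta$. Thus the intraspecific growth law, with or without an Allee effect, plays no role. For example, if $F_1=g(u)-ku^\lambda v^\mu$ with $k,\lambda,\mu>0$ and $r=1$, the faster diffuser invades when $\mu<\lambda+1$ and the slower one invades when $\mu>\lambda+1$. Degenerate diffusion is treated in Remark \ref{degenerate}.

To describe the three zones for nonsymmetric systems, we use the following assumption.
\begin{itemize}
\item[(N)] There are continuous nonincreasing $\gamma_1,\gamma_2:[0,1]\to[0,1]$ with $\gamma_i(0)=1$ and $\gamma_i(1)=0$ such that, in $S^\circ$, $\sign F_1=\sign(\gamma_1(v)-u)$ and $\sign F_2=\sign(\gamma_2(u)-v)$. Moreover, $\partial_uF_1$ and $\partial_vF_2$ are bounded.
\end{itemize}
We then set
\[
I_1:=\int_0^1F_1(u,\gamma_2(u))\,du,\qquad I_2:=\int_0^1F_2(\gamma_1(v),v)\,dv.
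\]

\begin{theorem}\label{zones}
Assume \eqref{H}, {\rm(N)} and positive twist.
\begin{itemize}
\item[$(i)$] If $I_1\le0$, every monotone front has $c<0$. If $I_2\le0$, every monotone front has $c>0$.
\item[$(ii)$] If $I_1>0$ and $I_2>0$, there exists $\delta^*\in(0,\infty)$ such that every monotone front satisfies $\sign c=\sign(\delta^*-d/r)$.
\end{itemize}
If the twist is negative, the same statements hold with $(I_1,I_2,c)$ replaced by $(-I_1,-I_2,-c)$.
\end{theorem}

The next corollary applies this to the $\theta$-logistic model, of Gilpin-Ayala type \cite{ga}. The case $\theta=1$ is the classification of \cite{kenne2,mxz}.

\begin{corollary}\label{theta}
Let $F_1=u(1-u^\theta-k_1v^\theta)$ and $F_2=v(1-v^\theta-k_2u^\theta)$, with $k_1,k_2>1$, $\theta>0$ and $\theta\ne2$. Let $k_-<k_+$ be the two numbers $k_2^{\theta/2}$ and $k_2^{2/\theta}$. Every monotone front has $c>0$ if $k_1\le k_-$, and $c<0$ if $k_1\ge k_+$. If $k_-<k_1<k_+$, there exists $\delta^*>0$ such that
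\[
\sign c=\sign\big[(2-\theta)(\delta^*-d/r)\big].
\]
When $k_1=k_2$, this formula holds with $\delta^*=1$, and also for $\theta=2$.
\end{corollary}

We call \eqref{model} \emph{bistable} if \eqref{H} holds, $F_1,F_2\in C^\infty(S)$, the states $(1,0)$ and $(0,1)$ are linearly stable equilibria of the kinetics, and a monotone front exists for all $d,r>0$. Its speed is then unique \cite{vvv}. For such systems the twist also controls the size of the speed. The following statement extends \cite[Theorem 1.1]{kenne2} to general kinetics.

\begin{theorem}\label{speed}
Let \eqref{model} be bistable. Then $c$ is differentiable with respect to $d$. If the twist is weakly positive, $\partial_dc<0$ wherever $c<0$. If the twist is positive, $\partial_dc<0$ wherever $c\le0$. If the twist is negative, $\partial_dc>0$ wherever $c\ge0$.
\end{theorem}

We now show that the criterion is sharp. Fix interaction terms $P_1,P_2\in C^\infty(O)$ on an open rectangle $O\subset\R^2$, with $\partial_vP_1<0$ and $\partial_uP_2<0$. A system \eqref{model} is \emph{admissible} if it is obtained from
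\[
F_1=g_1(u)+P_1(u,v),\qquad F_2=g_2(v)+P_2(u,v),
\]
with $g_1,g_2$ smooth, by restricting to a closed rectangle in $O$ and mapping that rectangle onto $S$ by increasing affine changes of $u$ and of $v$.

\begin{theorem}\label{necessary}
The following statements are equivalent.
\begin{itemize}
\item[$(i)$] $\partial_vP_1/\partial_uP_2$ is nondecreasing in $u$ and nonincreasing in $v$ in $O$.
\item[$(ii)$] No admissible system has two monotone fronts with $d/r<\tilde d/\tilde r$ and $c<0<\tilde c$.
\item[$(iii)$] Every admissible bistable system satisfies $\partial_dc<0$ wherever $c<0$.
\end{itemize}
\end{theorem}

Finally, in the absence of a twist condition, every finite pattern of outcomes is possible.

\begin{theorem}\label{patterns}
Let $1<d_1<\dots<d_n$ and $\sigma_1,\dots,\sigma_n\in\{-1,1\}$. There exist $k>1$ and a smooth function $\omega>0$ on $[0,1]$ such that the symmetric system with $r=1$ and
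\begin{equation}\label{omega}
F_1=u\,\omega(u)(1-u-kv),\qquad F_2=v\,\omega(v)(1-v-ku)
\end{equation}
is bistable, and its speed at $d=d_j$ has the sign $\sigma_j$ for every $j$.
\end{theorem}

The system \eqref{omega} has the same nullclines and equilibria as the symmetric Lotka-Volterra model. Taking $(d_1,d_2)=(2,4)$ and $(\sigma_1,\sigma_2)=(-1,1)$ gives three types which differ only by their diffusion rates $1$, $2$ and $4$, and which dominate each other cyclically: $2$ invades $1$, $4$ invades $2$, and $1$ invades $4$.

The proof of Theorem \ref{main} compares two fronts in the $(u,v)$ plane. The idea of summing by parts over the lenses between two phase curves, and of finding a crossing with the wrong slopes, is due to Ma, Xiao and Zhou \cite[Section 4]{mxz}. They apply it to two standing fronts of \eqref{LV}, using two moment identities, analyticity and endpoint asymptotics. We identify $\Theta$ as the quantity behind that argument, and we select the crossing by a minimization, which makes analyticity and asymptotics unnecessary. We also work with differential inequalities, so that moving fronts are compared directly and no continuation in the parameters is needed. The proof of Theorem \ref{speed} uses the adjoint method of Kan-on \cite{kanon} and the Wronskian introduced in \cite{kenne2}.

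The paper is organized as follows. Section \ref{sec2} proves Theorems \ref{main} and \ref{zones} and their corollaries. Section \ref{sec3} proves Theorem \ref{speed}. Section \ref{sec4} proves Theorems \ref{necessary} and \ref{patterns}.

\subsubsection*{Notations}
A prime denotes the derivative of a function of one variable. Inequalities between vectors, their minimum and the positive part $w^+$ are understood componentwise. Quantities attached to a second curve or profile carry a tilde. The letter $C$ denotes a positive constant which may change from line to line.

\section{Phase curves and the sign of the wave speed}\label{sec2}
A \emph{profile} is a pair $(U,V)\in C^1(\R;S)$ which satisfies \eqref{limits}, takes at least one value in $S^\circ$, and has the following properties: $U$ is $C^2$ with $U'<0$ on $\{0<U<1\}$, and $V$ is $C^2$ with $V'>0$ on $\{0<V<1\}$. It is \emph{advancing} for $\delta>0$ if
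\begin{equation}\label{adv}
U''+F_1(U,V)\ge0\ \text{ on }\{0<U<1\},\qquad \delta V''+F_2(U,V)\le0\ \text{ on }\{0<V<1\},
\end{equation}
and \emph{retreating} for $\delta$ if both inequalities are reversed. By \eqref{tw}, a monotone front is advancing for $\delta=d/r$ if $c\ge0$ and retreating if $c\le0$. Its first inequality is an equality only if $c=0$.

We use two transformations. Both preserve \eqref{H} and (N), and both exchange advancing and retreating profiles.
\begin{itemize}
\item[(T1)] Replace $(F_1,F_2)(u,v)$ by $(F_2,F_1)(v,u)$, the profile by $(V,U)(-\sqrt\delta\,\xi)$, and $\delta$ by $1/\delta$. Then $\Theta(u,v)$ becomes $1/\Theta(v,u)$, so the sign of the twist is preserved. The numbers $I_1$ and $I_2$ are exchanged.
\item[(T2)] Replace $F_i(u,v)$ by $-F_i(1-u,1-v)$ and the profile by $(1-U,1-V)(-\xi)$, keeping $d$ and $r$. Then $\Theta(u,v)$ becomes $\Theta(1-u,1-v)$, so the sign of the twist is reversed. The numbers $c$, $I_1$ and $I_2$ change sign.
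\end{itemize}
By (T2), all statements on negative twist follow from those on positive twist.

A \emph{monotone curve} is a map $z=(u,v):[-1,1]\to S$ such that $v(s)-u(s)=s$, $u$ is nonincreasing and $v$ is nondecreasing. It is Lipschitz continuous and joins $(1,0)$ to $(0,1)$. We set
\[
W_1(s):=\int_{-1}^sF_1(z)\,u'\,ds,\qquad W_2(s):=\int_{-1}^sF_2(z)\,v'\,ds.
\]
A profile never takes the values $(0,0)$ or $(1,1)$, since by monotonicity it would then stay in $\partial S$. Hence $(V-U)'>0$ wherever $|V-U|<1$. Using $s=V-U$ as a parameter, the profile becomes a monotone curve of class $C^1$ on $(-1,1)$, its \emph{phase curve}. We regard
\[
E_1:=\tfrac12(U')^2,\qquad E_2:=\tfrac\delta2(V')^2
\]
as functions of $s$. Then $E_1>0$ exactly where $0<u<1$, and $E_2>0$ exactly where $0<v<1$. At points of $S^\circ$,
\begin{equation}\label{slope}
\frac{v'}{1-v'}=\frac{v'}{|u'|}=\Big(\frac{E_2}{\delta E_1}\Big)^{1/2}.
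\end{equation}

\begin{lemma}\label{energy}
For an advancing (respectively retreating) profile, $E_1$ and $E_2$ extend continuously by $0$ at $s=\pm1$, and $E_1+W_1$ and $E_2+W_2$ are nonincreasing (respectively nondecreasing). If $E_1+W_1$ is constant, then $U''+F_1(U,V)=0$ on $\{0<U<1\}$.
\end{lemma}
\begin{proof}
On the interval where $0<u<1$ we have $(E_1+W_1)'=(U''+F_1)u'$ with $u'<0$. Outside this interval, $E_1=0$ and $u'=0$. In the same way $(E_2+W_2)'=(\delta V''+F_2)v'$ where $0<v<1$. This gives the monotonicity and the last assertion. It also shows that $E_1$ and $E_2$ have limits in $[0,\infty]$ at $s=\pm1$. If an endpoint corresponds to a finite value of $\xi$, then $U$ and $V$ are extremal there and $U'=V'=0$. Otherwise the limits vanish because $U$ and $V$ are bounded.
\end{proof}

Let now $z$ and $\tilde z$ be two monotone curves, and set
\[
Z:=\{s: z(s)=\tilde z(s)\},\qquad \alpha:=\tilde W_1-W_1,\qquad \beta:=W_2-\tilde W_2.
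\]
The set $Z$ is compact and contains $\pm1$. On each component $J=(s_-,s_+)$ of $[-1,1]\setminus Z$, the function $\tilde v-v=\tilde u-u$ has a constant sign $\sigma_J$. The \emph{lens} $\Omega_J$ is the union, over $s\in J$, of the open segments joining $z(s)$ to $\tilde z(s)$. It is a nonempty open subset of $S^\circ$, contained in the rectangle with opposite corners $z(s_-)$ and $z(s_+)$. We put $A_J:=\iint_{\Omega_J}A$ and $B_J:=\iint_{\Omega_J}B$.

\begin{lemma}\label{lens}
For every $s\in Z$, we have the absolutely convergent expansions
\begin{equation}\label{sums}
\alpha(s)=\sum_{J\subset(-1,s)}\sigma_JA_J,\qquad \beta(s)=\sum_{J\subset(-1,s)}\sigma_JB_J.
\end{equation}
Assume that the twist is weakly positive, and that $s_0\in Z$ is a minimum point of $\beta$ on $Z$. Then
\begin{equation}\label{abel}
\alpha(1)\ge\alpha(s_0).
\end{equation}
The inequality is strict if the twist is positive and $z\not\equiv\tilde z$ on $[s_0,1]$.
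\end{lemma}
\begin{proof}
Let $J=(s_-,s_+)$. For all but countably many $x\in(u(s_+),u(s_-))$, the line $\{u=x\}$ meets each of the two arcs at exactly one point, and meets $\Omega_J$ along the open segment between these points. Integrating $A=-\partial_vF_1$ along these segments and using Fubini's theorem, we get $\alpha(s_+)-\alpha(s_-)=\sigma_JA_J$. Horizontal lines give $\beta(s_+)-\beta(s_-)=\sigma_JB_J$. Since $\alpha$ and $\beta$ are Lipschitz continuous and $\alpha'=\beta'=0$ almost everywhere on $Z$, \eqref{sums} follows.

The number $\Theta_J:=A_J/B_J$ is a weighted mean of $\Theta$ over $\Omega_J$. If $J$ lies to the left of $J'$, every point of $\Omega_J$ has larger $u$ and smaller $v$ than every point of $\Omega_{J'}$. Therefore
\begin{equation}\label{order}
\Theta_J\ge\inf_{\Omega_J}\Theta\ge\sup_{\Omega_{J'}}\Theta\ge\Theta_{J'}.
\end{equation}
So for each $t>0$ there exists $s_t\in Z\cap[s_0,1]$ such that the components $J\subset(s_0,1)$ with $\Theta_J>t$ are exactly those contained in $(s_0,s_t)$. By \eqref{sums} and Fubini's theorem,
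\[
\alpha(1)-\alpha(s_0)=\sum_{J\subset(s_0,1)}\Theta_J\,\sigma_JB_J=\int_0^\infty\big(\beta(s_t)-\beta(s_0)\big)\,dt\ge0.
\]
Suppose that the twist is positive and that there is a component $J=(s_-,s_+)\subset(s_0,1)$. Then $\inf_{\Omega_J}\Theta<\Theta_J<\sup_{\Omega_J}\Theta$. By \eqref{order}, we may take $s_t=s_+$ for $\inf_{\Omega_J}\Theta<t<\Theta_J$, and $s_t=s_-$ for $\Theta_J<t<\sup_{\Omega_J}\Theta$. Since $\beta(s_+)\neq\beta(s_-)$, the integrand is positive on one of these two intervals.
\end{proof}

The following comparison result is the core of the paper.

\begin{proposition}\label{compare}
Assume that the twist is weakly positive. Let $(U,V)$ be retreating for $\delta$ and let $(\tilde U,\tilde V)$ be advancing for $\tilde\delta\ge\delta$. Then both profiles satisfy the first inequality of \eqref{adv} with equality. If the twist is positive, then $\tilde\delta=\delta$.
\end{proposition}
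\begin{proof}
We apply the previous notations to the two phase curves. By Lemma \ref{energy}, the functions $E_1-\tilde E_1-\alpha$ and $E_2-\tilde E_2+\beta$ are nondecreasing, and they vanish at $s=-1$. Comparing their values at $-1$, $s$ and $1$, we find
\begin{equation}\label{key}
\alpha(1)\le0\le\beta(1),\qquad \tilde E_1(s)-E_1(s)\ge\alpha(1)-\alpha(s),\qquad \tilde E_2(s)-E_2(s)\le\beta(s).
\end{equation}

We claim that $\beta\ge0$ on $Z$. Otherwise, let $s_0\in Z$ be a minimum point of $\beta$ on $Z$, with $\beta(s_0)<0$. From \eqref{abel} and \eqref{key},
\begin{equation}\label{wrong}
\tilde E_1(s_0)\ge E_1(s_0),\qquad \tilde E_2(s_0)<E_2(s_0).
\end{equation}
In particular $E_2(s_0)>0$, so $0<v(s_0)<1$. If $u(s_0)=1$, both curves follow the edge $\{u=1\}$ on $[-1,s_0]$, and $\beta(s_0)=0$. If $u(s_0)=0$, both follow the edge $\{u=0\}$ on $[s_0,1]$, and $\beta(s_0)=\beta(1)\ge0$. Hence $z(s_0)\in S^\circ$. Now \eqref{slope}, \eqref{wrong} and $\tilde\delta\ge\delta$ give $\tilde v'(s_0)<v'(s_0)$. So $s_0$ is the left endpoint of a component $J=(s_0,s_1)$ with $\sigma_J=-1$. Then $\beta(s_1)=\beta(s_0)-B_J<\beta(s_0)$, which contradicts the choice of $s_0$. The claim is proved.

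Thus $-1$ is a minimum point of $\beta$ on $Z$, and \eqref{abel} gives $\alpha(1)\ge0$. By \eqref{key}, $\alpha(1)=0$, so the nondecreasing function $E_1-\tilde E_1-\alpha$ vanishes identically. It is the difference of the nondecreasing function $E_1+W_1$ and the nonincreasing function $\tilde E_1+\tilde W_1$. Both are therefore constant, and Lemma \ref{energy} gives the first assertion.

If the twist is positive, $\alpha(1)=0$ forces $z\equiv\tilde z$ by Lemma \ref{lens}. Then $\alpha\equiv\beta\equiv0$, $\tilde E_1=E_1$ and $\tilde E_2\le E_2$. At a point of the curve in $S^\circ$, \eqref{slope} gives $\tilde E_2/\tilde\delta=E_2/\delta>0$. Hence $\tilde\delta\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $c\le0\le\tilde c$. The first front is retreating and the second is advancing. By Proposition \ref{compare}, this is impossible if the twist is positive, and it implies $c=\tilde c=0$ if the twist is weakly positive. This proves $(i)$ and $(iii)$, and $(ii)$ follows by (T2).
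\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
The system is invariant under (T1). A front and its image under (T1) are thus two profiles of the same system, one advancing and one retreating, with ratios $\delta$ and $1/\delta$. Assume that the twist is positive. If $\delta>1$ and $c\ge0$, or if $\delta<1$ and $c\le0$, the advancing profile has the larger ratio, which contradicts Proposition \ref{compare}. If $\delta=1$, the same proposition gives $c=0$. Negative twist follows by (T2). If $\Theta$ is constant, the twist is weakly positive both before and after (T2). Proposition \ref{compare} applies in one of the two cases and gives $c=0$.
\end{proof}

\begin{remark}\label{degenerate}
Theorem \ref{main} and Corollary \ref{sym} extend to
\[
u_t=\varphi(u)_{xx}+F_1(u,v),\qquad v_t=d\,\varphi(v)_{xx}+rF_2(u,v),
\]
where $\varphi$ is an increasing homeomorphism of $[0,1]$, of class $C^2$ with $\varphi'>0$ in $(0,1)$. Here we consider fronts for which $(\varphi(U),\varphi(V))$ is a profile. This allows sharp fronts with overlapping supports. In the variables $\varphi(u)$ and $\varphi(v)$, the profile is advancing if $c\ge0$ and retreating if $c\le0$, so the proofs are unchanged, with $\Theta$ replaced by $\Theta\,\varphi'(u)/\varphi'(v)$. For $\varphi(u)=u^m$ and symmetric kinetics $F_1=g(u)-ku^\lambda v^\mu$, we obtain
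\[
\sign c=\sign\big[(\lambda+m-\mu)(r-d)\big].
\]
In particular, the faster diffuser invades in the symmetric Lotka-Volterra model with porous medium diffusion, for every $k>1$. The limit $k\to\infty$ of such systems is studied in \cite{gh}.
\end{remark}

We turn to Theorem \ref{zones}. Part $(ii)$ of the next lemma is a phase plane version of the near-degenerate criterion of \cite{add10}.

\begin{lemma}\label{extreme}
Assume {\rm(N)}.
\begin{itemize}
\item[$(i)$] If the twist is positive and an advancing profile exists for some $\delta$, then $I_1>0$.
\item[$(ii)$] If $I_1>0$, there is no retreating profile for $\delta$ sufficiently small.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Let $\tilde z$ be the phase curve of the profile, and let $z$ be the graph $\{v=\gamma_2(u)\}$, parametrized as a monotone curve. Since $F_2(z)=0$ wherever $0<v<1$, we have $W_2\equiv0$. Also $W_1(1)=-I_1$. Lemma \ref{energy} gives
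\[
\beta=-\tilde W_2\ge\tilde E_2\ge0,\qquad \alpha(1)=\tilde W_1(1)+I_1\le I_1.
\]
As $\tilde E_2\not\equiv0$, the two curves are distinct. Lemma \ref{lens} with $s_0=-1$ gives $\alpha(1)>0$, and so $I_1>0$.

$(ii)$ Suppose that there are retreating profiles for a sequence $\delta_n\to0$. Write their phase curves as $v=g_n(u)$ for $0<u<1$, and let $M:=\max_S|F_1|$. By Lemma \ref{energy}, $W_1(1)\ge0$ and $E_1(s)\le W_1(1)-W_1(s)$. That is,
\begin{equation}\label{gn}
\int_0^1F_1(u,g_n(u))\,du\le0,\qquad E_1\le M.
\end{equation}
Fix $u_0\in(0,1)$ and $\gamma_2(u_0)<v_1<v_0<1$. Choose $u_1\in(0,u_0)$ with $\gamma_2(u_1)<v_1$, so that $F_2\le0$ on $[u_1,1]\times[v_1,1]$. Assume that $g_n(u_0)\ge v_0$. The curve then crosses the strip $\{v_1\le v\le v_0\}$ inside $\{u\ge u_0\}$. Since $E_2+W_2$ is nondecreasing and $F_2$ is nonincreasing in $u$, it follows that
\[
E_2\ge e_0:=-\int_{v_1}^{v_0}F_2(u_0,v)\,dv>0
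\]
on the whole part of the curve where $u_1\le u\le u_0$. This part lies in $S^\circ$, and \eqref{slope} gives $|g_n'|\ge(e_0/(\delta_nM))^{1/2}$ on $[u_1,u_0]$. For large $n$, this is incompatible with $0\le g_n\le1$. We conclude that $\limsup_ng_n\le\gamma_2$ in $(0,1)$. Since $F_1$ is nonincreasing in $v$, Fatou's lemma and \eqref{gn} give $I_1\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zones}]
If $I_1\le0$, Lemma \ref{extreme}$(i)$ excludes advancing profiles, so $c<0$. The case $I_2\le0$ follows by (T1).

Let $I_1,I_2>0$. Denote by $\mathcal A$ and $\mathcal R$ the sets of ratios for which an advancing, respectively a retreating, profile exists, with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Proposition \ref{compare} gives $\sup\mathcal A\le\inf\mathcal R$. Lemma \ref{extreme}$(ii)$ and (T1) give $\inf\mathcal R>0$ and $\sup\mathcal A<\infty$. So we can choose $\delta^*\in(0,\infty)$ between $\sup\mathcal A$ and $\inf\mathcal R$. Every front has $c>0$ if $\delta<\delta^*$, and $c<0$ if $\delta>\delta^*$.

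It remains to consider a front with $\delta=\delta^*$. We differentiate the second equation in \eqref{tw} and use $\partial_uF_2\,U'>0$ and the boundedness of $\partial_vF_2$. The function $y:=V''/V'$ then satisfies $d(y'+y^2)+cy\le C$. Hence $y'\le-y^2/2$ wherever $|y|$ exceeds some constant. Since $y$ is defined on $\R$ and cannot blow up in either direction, it is bounded. For every $\delta'$ we have
\[
\delta'V''+F_2(U,V)=\big((\delta'-\delta^*)y-c/r\big)V'.
\]
If $c>0$, the front is therefore advancing for some $\delta'>\delta^*$. If $c<0$, it is retreating for some $\delta'<\delta^*$. Both are impossible, so $c=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{theta}]
Here $\Theta=(k_1/k_2)(u/v)^{2-\theta}$, so the twist is positive for $\theta<2$ and negative for $\theta>2$. Assumption (N) holds with $\gamma_i(x)=\big((1-k_ix^\theta)^+\big)^{1/\theta}$, and a direct integration gives
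\[
I_1=\frac{\theta}{2(\theta+2)}\big(1-k_1k_2^{-2/\theta}\big),\qquad I_2=\frac{\theta}{2(\theta+2)}\big(1-k_2k_1^{-2/\theta}\big).
\]
We conclude by Theorem \ref{zones} and, when $k_1=k_2$, by Corollary \ref{sym}.
\end{proof}

\section{Monotonicity of the speed with respect to the diffusion}\label{sec3}
In this section the system is bistable. We absorb $r$ into $F_2$, which does not affect the twist conditions, and so assume that $r=1$. In the variables $w=(U,1-V)$, the front decreases from $(1,1)$ to $(0,0)$ and solves
\[
Dw''+cw'+f(w)=0,\qquad D=\operatorname{diag}(D_1,D_2)=\operatorname{diag}(1,d),\qquad f(w)=(F_1,-F_2)(w_1,1-w_2).
\]
The Jacobian matrix $J_f$ has the nonnegative off-diagonal entries $A$ and $B$, and it is stable at both end states. Hence there are squares $Q_-=[1-\eta_0,1]^2$ and $Q_+=[0,\eta_0]^2$, with $0<\eta_0<1$, and vectors $e_\pm>0$ such that $J_f\,e_\pm<0$ on $Q_\pm$. We first record a standard sliding argument.

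\begin{lemma}\label{sliding}
Let $\uw\in C^2(\R;\R^2)$ satisfy $\uw<(1,1)$ in $\R$, $\uw\in Q_-$ near $-\infty$, and $\uw^+(+\infty)=0$. Assume that, for some $c_0\in\R$ and for $i=1,2$,
\begin{equation}\label{subsol}
D_i\uw_i''+c_0\uw_i'+f_i(\uw^+)>0\quad\text{wherever }\uw_i>0.
\end{equation}
Then $c>c_0$.
\end{lemma}
\begin{proof}
Suppose that $c\le c_0$, so that $Dw''+c_0w'+f(w)\le0$. Choose $L>0$ such that $\uw^+\in Q_\pm$ for $\pm\xi\ge L$. We translate $w$ so that $w\ge\uw$ on $[-L,L]$, with equality in one component at some point of this interval.

We claim that $w\ge\uw$ in $\R$. Otherwise, on one of the half-lines $\pm\xi\ge L$, the maximum $t$ of $(\uw_i-w_i)/e_{\pm,i}$ over $i$ and $\xi$ is positive. It is attained for some $i$ at an interior point. At that point, $y:=\min(w,\uw^+)$ belongs to $Q_\pm$; on the left half-line this follows from $w\ge w(-L)\ge\uw(-L)$. Moreover $y\le w$, $y_i=w_i$, and $\uw^+-y\le te_\pm$ with equality in the $i$-th component. Therefore
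\[
f_i(\uw^+)-f_i(w)\le f_i(\uw^+)-f_i(y)\le t\max_{Q_\pm}(J_f\,e_\pm)_i<0.
\]
Since $(\uw_i-w_i)'=0$ and $(\uw_i-w_i)''\le0$ there, this contradicts \eqref{subsol}.

At the contact point in $[-L,L]$, we now have $(\uw_i-w_i)'=0$, $(\uw_i-w_i)''\le0$ and $f_i(\uw^+)\le f_i(w)$. This contradicts \eqref{subsol} again.
\end{proof}

Let $\cL h:=Dh''+ch'+J_f(w)h$, and set $p:=-U'$ and $q:=V'$, so that $\cL(p,q)=0$. We use the following classical facts. The off-diagonal entries of $J_f(w)$ are positive, its limits at $\pm\infty$ are stable, and $(p,q)$ is a positive decaying solution. By \cite[Chapter 4, Theorem 5.1]{vvv}, the decaying solutions of the adjoint equation are then the multiples of one solution $\psi=(a,b)$ with $a,b>0$. Explicitly,
\begin{equation}\label{linear}
\begin{aligned}
p''+cp'+\partial_uF_1\,p+Aq&=0,&\qquad a''-ca'+\partial_uF_1\,a+Bb&=0,\\
dq''+cq'+\partial_vF_2\,q+Bp&=0,& db''-cb'+\partial_vF_2\,b+Aa&=0.
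\end{aligned}
\end{equation}
The limiting equations at $\pm\infty$ are hyperbolic. So bounded solutions of \eqref{linear} decay exponentially, together with their derivatives. Also, for bounded continuous $g$, the equation $\cL h=g$ has a solution with $h,h',h''$ bounded if and only if $\int_\R\psi\cdot g\,d\xi=0$ \cite[Lemma 4.2]{palmer}. If $g$ has limits at $\pm\infty$, then $h(\pm\infty)=J_f(w(\pm\infty))^{-1}g(\pm\infty)$.

\begin{lemma}\label{derivative}
The speed is differentiable with respect to $d$, and
\[
\partial_dc=-\frac KN,\qquad\text{where}\quad K:=\int_\R bq'\,d\xi,\quad N:=\int_\R(ap+bq)\,d\xi>0.
\]
\end{lemma}
\begin{proof}
Fix $\eps>0$ and $\sigma\in\{-1,1\}$, and set $g_0:=\sigma(0,w_2'')-(\sigma K/N+\eps)w'$. Then $\int_\R\psi\cdot g_0\,d\xi=\eps N>0$. So there are $\kappa>0$ and a bounded $h$ with $\cL h=\kappa(1,1)-g_0$. The inverse of a stable matrix with nonnegative off-diagonal entries has nonpositive entries, so $h(\pm\infty)<0$.

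For small $t>0$, the function $\uw:=w+th$ has the behaviour required in Lemma \ref{sliding}. Where $\uw_i>0$, Taylor's formula and the sign of the off-diagonal entries give $f_i(\uw^+)\ge f_i(w)+t(J_f(w)h)_i-Ct^2$. Hence, for the diffusion coefficient $d+\sigma t$ and for $c_0=c-t(\sigma K/N+\eps)$, the left-hand side of \eqref{subsol} is at least $t\kappa-Ct^2>0$. By Lemma \ref{sliding},
\[
c(d+\sigma t)>c(d)-\sigma tK/N-\eps t
\]
for small $t>0$. The transformation (T2) changes the signs of $c$ and $K$ and preserves $N$, so it gives the corresponding upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
Assume that the twist is weakly positive and that $c\le0$. Set
\[
H:=\frac{q'}q-\frac{b'}b,\qquad \rho:=\frac{Aaq}{Bbp}.
\]
An integration by parts gives $2K=\int_\R bqH\,d\xi$. By \eqref{linear}, the two functions $a'p-ap'-cap$ and $d(bq'-b'q)+cbq$ have the same derivative $Aaq-Bbp$, and they vanish at infinity. As in \cite{kenne2}, we denote their common value by $G$. Thus
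\begin{equation}\label{G}
G=bq(dH+c),\qquad G'=Bbp(\rho-1),\qquad (\log\rho)'=(\log\Theta(U,V))'+\frac G{ap}+c+H,
\end{equation}
and $(\log\Theta(U,V))'\le0$ by the twist condition.

Let $I$ be a component of $\{G<0\}$. On $I$, \eqref{G} gives $(\log\rho)'<H$, and therefore
\begin{equation}\label{onI}
G(\log\rho)'>GH\ge c\,bqH.
\end{equation}
Since $G$ tends to $0$ at both ends of $I$, we can exhaust $I$ by intervals $[x_n,y_n]$ with $G'(x_n)\le0\le G'(y_n)$. As $G'$ and $\log\rho$ have the same sign,
\[
\int_{x_n}^{y_n}G(\log\rho)'\,d\xi=\big[G\log\rho\big]_{x_n}^{y_n}-\int_{x_n}^{y_n}G'\log\rho\,d\xi\le0.
\]
Together with \eqref{onI}, this yields $c\int_IbqH\,d\xi<0$. Hence such a component can exist only if $c<0$, and then $\int_IbqH\,d\xi>0$.

On $\{G\ge0\}$ we have $d\,bqH=G-cbq\ge0$, with strict inequality if $c<0$ or $G>0$. It follows that $K>0$, unless $c=0$ and $G\equiv0$. In that case, \eqref{G} shows that $\Theta$ is constant along the front. By monotonicity, $\Theta$ is then constant on the rectangle spanned by any two points of the front, which is excluded if the twist is positive. We conclude by Lemma \ref{derivative}, and by (T2) for negative twist.
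\end{proof}

\begin{remark}
Under positive twist, Theorem \ref{speed} says nothing about $\partial_dc$ where $c>0$. In particular, we do not settle the global monotonicity of the speed for the symmetric Lotka-Volterra model, raised in \cite[Remark 3.2]{kenne2}.
\end{remark}

\section{Necessity of the twist condition}\label{sec4}
We take $r=1$ throughout this section. We use the following case of the existence theorem \cite[Chapter 3, Theorem 1.1]{vvv} (see also \cite{gardner}). A smooth system satisfying \eqref{H} is bistable if $(1,0)$ and $(0,1)$ are linearly stable and if the only other equilibria in $S$ are one saddle in $S^\circ$ and, possibly, the origin, with a diagonal Jacobian matrix having positive diagonal entries.

Our examples are small perturbations of systems with a segment of equilibria. For \eqref{LV}, this regime was studied in \cite{cw,risler}. Let
\begin{equation}\label{near}
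F_i=M_i(u,v)(1-u-v)+\eps R_i(u,v),\qquad i=1,2,
\end{equation}
where $M_i,R_i\in C^\infty(S)$ and $R_i(1,0)=R_i(0,1)=0$. We write $\bar M_i(y):=M_i(y,1-y)$ and $\bar R_i(y):=R_i(y,1-y)$. We assume that $\bar M_i\ge0$ and $\bar M_1+\bar M_2>0$ on $[0,1]$, and we set
\[
\Lambda_d:=\frac{\bar M_2\bar R_1-\bar M_1\bar R_2}{\bar M_2+d\bar M_1}.
\]

\begin{lemma}\label{slow}
Fix $d>0$ and assume that \eqref{near} is bistable for small $\eps>0$. Assume also that $\Lambda_d<0$ in $(0,\frac12)$, $\Lambda_d>0$ in $(\frac12,1)$, $\Lambda_d'(0)<0$, $\Lambda_d'(1)<0$ and $\int_0^1\Lambda_d\ne0$. Then $\sign c=\sign\int_0^1\Lambda_d$ for all sufficiently small $\eps>0$.
\end{lemma}
\begin{proof}
By \cite{fm}, the scalar equation $Y''+\nu Y'+\Lambda_d(Y)=0$ has a solution decreasing from $1$ to $0$, for some $\nu$ with the sign of $\int_0^1\Lambda_d$. Both end states are saddles of this equation, so $Y(1-Y)+|Y''|\le C|Y'|$. The smooth function
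\[
\zeta:=\frac{d\bar R_1+\bar R_2}{\bar M_2+d\bar M_1}
\]
vanishes at $0$ and $1$, and it satisfies $\bar R_1-\bar M_1\zeta=\Lambda_d$ and $\bar R_2-\bar M_2\zeta=-d\Lambda_d$. Put
\[
\hat U(\xi):=Y(\sqrt\eps\,\xi),\qquad \hat V:=1-\hat U+\eps\zeta(\hat U).
\]
For small $\eps$, this pair takes values in $S^\circ$ and satisfies \eqref{limits}. We have $|\zeta(Y)|+|(\zeta(Y))''|\le C|Y'|$ and $F_i(\hat U,\hat V)=\eps(\bar R_i-\bar M_i\zeta)(Y)+O(\eps^2|Y'|)$. Therefore, uniformly in $\R$,
\[
\hat U''+F_1(\hat U,\hat V)=\eps|Y'|\big(\nu+O(\eps)\big),\qquad d\hat V''+F_2(\hat U,\hat V)=-\eps|Y'|\big(d\nu+O(\eps)\big).
\]
If $\nu>0$, Lemma \ref{sliding} with $\uw=(\hat U,1-\hat V)$ and $c_0=0$ gives $c>0$. If $\nu<0$, we apply it after (T2) and obtain $c<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
The affine changes of variables multiply $\Theta$ by a positive constant, and $g_1,g_2$ do not affect it. So $(i)$ implies $(ii)$ and $(iii)$, by Theorems \ref{main} and \ref{speed}.

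Assume that $(i)$ fails. Then $\Theta=\partial_vP_1/\partial_uP_2$ satisfies $\partial_u\Theta<0$ or $\partial_v\Theta>0$ at some point. At that point, its derivative is negative in some direction $(\ell_1,-\ell_2)$ with $\ell_1,\ell_2>0$. We take a small rectangle centred there, with a diagonal in this direction, and we map it onto $S$, keeping the notations $P_i$ and $\Theta$. Then $\bar\Theta(y):=\Theta(y,1-y)$ is strictly decreasing on $[0,1]$. With $\chi(y):=y(1-y)(2y-1)$, we choose
\[
g_1(u):=\eps\chi(u)-P_1(u,1-u),\qquad g_2(v):=-\eps\chi(1-v)-P_2(1-v,v).
\]
This system has the form \eqref{near}, with $R_1=\chi(u)$, $R_2=-\chi(1-v)$, $M_1,M_2>0$ on $S$, and $\bar M_1/\bar M_2=\bar\Theta$.

We check that it is bistable for small $\eps$. At an equilibrium, $X:=1-u-v$ satisfies $M_1X=-\eps\chi(u)$ and $M_2X=\eps\chi(u+X)$. Hence
\[
(1+M_2/M_1)|\chi(u)|=|\chi(u+X)-\chi(u)|\le C\eps|\chi(u)|,
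\]
so $\chi(u)=0$ and $X=0$. The equilibria are thus $(y,1-y)$ with $y\in\{0,\frac12,1\}$. The eigenvalues of the Jacobian matrix there are $\eps\chi'(y)$ and $\eps\chi'(y)-\bar M_1(y)-\bar M_2(y)$. The two corners are stable and the centre is a saddle, as required.

Finally,
\[
\Lambda_d=\chi\,\frac{1+\bar\Theta}{1+d\bar\Theta}.
\]
The factor multiplying $\chi$ is strictly increasing in $y$ if $d>1$, and strictly decreasing if $d<1$. Since $\chi(1-y)=-\chi(y)$ and $\chi>0$ in $(\frac12,1)$, the integral $\int_0^1\Lambda_d$ has the sign of $d-1$. For small $\eps$, Lemma \ref{slow} gives $c<0$ at $d=\frac12$ and $c>0$ at $d=2$. So $(ii)$ fails. Since $c$ is differentiable in $d$, the mean value theorem gives a value of $d$ with $c<0$ and $\partial_dc>0$. So $(iii)$ fails too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patterns}]
Let $\phi(y):=y\,\omega(y)$ and $k=1+\eps$. The system \eqref{omega} has the same equilibria as \eqref{LV} with $k_1=k_2=k$. At each of them, its Jacobian matrix is that of \eqref{LV} with the rows multiplied by positive numbers. It is therefore bistable. It has the form \eqref{near} with $M_1=\phi(u)$, $M_2=\phi(v)$, $R_1=-v\phi(u)$ and $R_2=-u\phi(v)$. Thus
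\[
\Lambda_d(y)=\frac{(2y-1)\,\phi(y)\phi(1-y)}{\phi(1-y)+d\phi(y)},
\]
which has the sign pattern required in Lemma \ref{slow}, with $\Lambda_d'(0)=-\omega(0)$ and $\Lambda_d'(1)=-\omega(0)/d$. Grouping $y$ with $1-y$, we obtain
\[
\int_0^1\Lambda_d=\frac{1-d}{d}\,\mathcal I_d(\phi),\qquad
\mathcal I_d(\phi):=\int_{1/2}^1\frac{(2y-1)\big(\phi(y)-\phi(1-y)\big)}{d+\frac1d+\frac{\phi(y)}{\phi(1-y)}+\frac{\phi(1-y)}{\phi(y)}}\,dy.
\]
By Lemma \ref{slow}, it suffices to find $\omega$ such that $\sign\mathcal I_{d_j}(\phi)=-\sigma_j$ for every $j$.

The numbers $t_j:=d_j+1/d_j$ are distinct, and so are the numbers $\tau_l:=(l+1)+1/(l+1)$, $1\le l\le n$. The Cauchy matrix $\big(1/(t_j+\tau_l)\big)_{j,l}$ is therefore invertible. Hence there are nonzero reals $x_1,\dots,x_n$ such that
\[
\sign\sum_{l=1}^n\frac{x_l}{t_j+\tau_l}=-\sigma_j,\qquad j=1,\dots,n.
\]
Divide $(\frac12,1)$ into $n$ intervals $T_l$, and define $m_l>0$ by $l\,m_l\int_{T_l}(2y-1)\,dy=|x_l|$. We define a positive step function $\phi_0$ almost everywhere on $(0,1)$ by setting, for $y\in T_l$,
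\[
\big(\phi_0(y),\phi_0(1-y)\big):=\begin{cases}m_l\,(l+1,\,1),&\text{if }x_l>0,\\ m_l\,(1,\,l+1),&\text{if }x_l<0.\end{cases}
\]
Then $\mathcal I_{d_j}(\phi_0)=\sum_lx_l/(t_j+\tau_l)$. The function $\phi_0$ is an almost everywhere limit of uniformly bounded functions $y\,\omega(y)$, with $\omega$ smooth and positive on $[0,1]$. By dominated convergence, one of these functions gives the same $n$ signs. Taking $\eps$ small completes the proof.
\end{proof}

\end{document}
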